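# Entanglement distillation with logarithmic loss from unknown mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ copies of an arbitrary, unknown bipartite mixed state with coherent information $I_c$, a protocol is constructed that distills on average at least $nI_c-\log(1/\varepsilon)-O(\log n)$ ebits by local operations and classical communication. Its error is at most $\varepsilon$ on every input, including inputs that are not iid, and the only backward message is a stop signal. Thus, the $\sqrt n$ term in the known finite-size hashing bounds is removed for all states. For every maximally correlated state, the protocol is shown to be optimal within $O(\log n)$ ebits among those with the same error control, uniformly in $\varepsilon$. Moreover, a multistage procedure is proposed that produces a prescribed number $k$ of ebits from $k/I_c+O(\log(k/\varepsilon))$ copies on average, again without knowledge of the state. As a corollary, the minimal expected number of copies of a maximally correlated state is $(1-\varepsilon)k/I_c+O(\log k)$. The results are illustrated for dephased qubit pairs and for quantum communication over noisy channels.

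**Contents.** 1. Introduction · 2. Problem formulation · 3. The multistage protocol · 4. Asymptotic analysis · 5. A prescribed number of ebits · 6. Examples · 7. Conclusion · Appendices A–C

## 1. Introduction

When the number of ebits produced by a distillation protocol may depend on its measurement outcomes, its *average* can be much larger than any number that can be promised in advance. This is already visible in the concentration protocol of Bennett, Bernstein, Popescu and Schumacher [3], whose average yield from $n$ copies of a *pure* state is within $O(\log n)$ of the entropy of entanglement of these copies. Such a loss is achievable even when the pure state is unknown [6, 19]. For *mixed* states, the basic result is the hashing inequality [4, 11]: the coherent information, $I_c$, is an achievable rate.

Most finite-size results for mixed states fix the yield beforehand. Fang, Wang, Tomamichel and Duan [12] showed that, with infidelity $\varepsilon$, one can distill
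$$nI_c+\sqrt{nV}\,z_\varepsilon+O(\log n) \tag{1.1}$$
ebits, where $V$ is the coherent information variance and $z_\varepsilon$ the $\varepsilon$-quantile of the standard Gaussian. They also showed that no fixed yield does better for maximally correlated states. Hence, a loss of order $\sqrt n$ is unavoidable when $\varepsilon<1/2$ and $V>0$. The same Gaussian term appears in the recent analysis of [8]. Error exponents at a fixed rate are studied in [5, 17].

Protocols that do not depend on the mixed state were obtained recently in [24, 25, 26]. In [25] the coherent information is first estimated from a sublinear number of copies, whereas [24] gives one-way protocols based on Schur–Weyl duality. To our knowledge, none of these works attains a logarithmic loss for general mixed states.

In classical information theory a stop signal removes the $\sqrt n$ term, both in channel coding [22] and in compression with side information [27]. This carries over to Bell-diagonal states, for which hashing is a classical problem (see [7] for unknown states). It does not carry over directly to other states, because twirling to Bell-diagonal form can lose a number of ebits that is linear in $n$. Without twirling, the quantity that governs the yield is a nonlocal observable, and an unsuccessful attempt to decode may damage the state. Thus, it has remained open whether the logarithmic loss of the pure-state theory is achievable for all mixed states.

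In the present work we show that it is. Our main tool is a one-shot protocol in which Alice measures her randomly rotated qubits one at a time, and Bob performs a projective test after each measurement. We show that it simulates a prescribed *nonlocal* projective measurement, and produces as many ebits as the outcome of that measurement indicates. For a suitable measurement, which does not depend on the state, the average yield is at least
$$nI_c-\log(1/\varepsilon)-O(\log n).$$
We prove a matching upper bound for maximally correlated states. We then combine several runs of the protocol to obtain, for distillation, the analogue of the zero-dispersion theorem of Polyanskiy, Poor and Verdú [22].

Several ingredients are known. Random measurements and second-moment estimates are standard in state merging and quantum coding [15, 16], and Bob's decoder is a truncated form of the transpose map [1]. The universal state in Section 4 is that of [9] (see also [13]). The upper bounds follow the relative entropy method of [23, 28]. The schedule in Section 5 uses a technique from multistage hypothesis testing [2, 18, 29]: stage sizes are chosen with a small safety margin, and a conservative last stage is paid for only when it is needed.

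The paper is structured as follows. Section 2 states the problem, and Section 3 introduces and analyzes the one-shot protocol. Section 4 contains the lower and upper bounds for $n$ copies. Section 5 treats a prescribed yield, Section 6 presents two examples, and Section 7 concludes. Most proofs are given in Appendices A–C.

We close with some notation. All Hilbert spaces are finite-dimensional and logarithms are to base 2. We write $x^+=\max\{x,0\}$, $S$ for the von Neumann entropy and $D(\cdot\|\cdot)$ for the relative entropy. Indicators and spectral projectors are denoted by $1\{\cdot\}$, and the identity by $\mathbb 1$. Identity tensor factors are often omitted. Finally, $A_l$ and $B_l$ are registers of $l$ qubits, $|\Phi_l\rangle=2^{-l/2}\sum_c|c\rangle|c\rangle$ represents $l$ ebits, and $\Phi_l$ is its projector.

## 2. Problem formulation

Alice and Bob hold systems $A$ and $B$ of dimensions $d_A,d_B\ge2$. They may use local operations and classical communication (LOCC).

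### 2.1. Protocols

A *protocol* is an LOCC instrument $\{\mathcal I_l\}_{l\geq0}$ with finitely many outcomes. Its outcome, $L$, is known to both parties, and $\mathcal I_l$ has output $A_lB_l$. On an input state $\varrho$, its *error* and *yield* are
$$e(\varrho)=\sum_l \operatorname{tr}\big[(\mathbb 1-\Phi_l)\,\mathcal I_l(\varrho)\big],\qquad Y(\varrho)=\sum_l l\,\operatorname{tr}\big[\Phi_l\,\mathcal I_l(\varrho)\big].$$
Thus, the yield counts only outputs that would pass the test $\Phi_L$, and $\mathsf E[L]\ge Y(\varrho)$.

For $\varepsilon\in(0,1]$, we denote by $\mathcal C(n,\varepsilon)$ the family of protocols on $A^nB^n$ with $e(\varrho)\le\varepsilon$ for *every* input $\varrho$. Such a protocol certifies its own output, and on a useless input it must report $L=0$ with high probability. For a state $\rho$ on $AB$ we set
$$Y^*(n,\varepsilon)=\sup\{Y(\rho^{\otimes n}):\ \text{protocols in }\mathcal C(n,\varepsilon)\}.$$

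### 2.2. The coherent information

Let $\psi$ be a purification of $\rho$ on $ABE$, with $d_E=d_Ad_B$. The observables $\rho_B$ and $\rho_E$ act on different systems, so they can be measured jointly on $\psi$. Let $\lambda$ be the logarithm of the ratio of the outcome of $\rho_E$ to that of $\rho_B$. It is a bounded random variable with mean
$$I_c=S(\rho_B)-S(\rho).$$
We denote by $\Lambda_n$ the sum of $n$ independent copies of $\lambda$.

A state is *maximally correlated* if it has the form $\rho=\sum_{j,j'}a_{jj'}|jj\rangle\langle j'j'|$. For such a state $I_c$ is the distillable entanglement [11, 23].

### 2.3. Goals

We want protocols that do not depend on $\rho$ and

(i) belong to $\mathcal C(n,\varepsilon)$;

(ii) have yield at least $nI_c-\log(1/\varepsilon)-O(\log n)$ for every $\rho$;

(iii) attain $Y^*(n,\varepsilon)$ within $O(\log n)$ when $\rho$ is maximally correlated.

## 3. The multistage protocol

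In this section there is a single copy of $AB$. The system $A$ consists of $q\ge1$ qubits, and $d=2^q$. The parameters of the protocol are a number $\gamma\ge 0$ and a projective measurement $\{P_0,\dots,P_q\}$ on $AB$ such that
$$\operatorname{tr}_A P_l\le 2^{-l-\gamma}\,\mathbb 1_B,\qquad 1\le l\le q. \tag{3.1}$$

### 3.1. Description

Let $U$ be a uniformly random Clifford unitary on $A$. We use only that it is a unitary 2-design [10]. For $1\le l\le q$ and $s\in\{0,1\}^{q-l}$, set
$$V_{l,s}=(\mathbb 1_{A_l}\otimes\langle s|)\,U:\ A\to A_l .$$
Let $\tilde A\tilde B$ be a copy of $AB$ in Bob's laboratory, and define $R_{l,s}:B\to B_l\tilde A\tilde B$ by
$$R_{l,s}=\sqrt d\sum_{c}|c\rangle_{B_l}\otimes P_l\big(V_{l,s}^\dagger|c\rangle\otimes\mathbb 1_B\big).$$
Bob's test and decoder are
$$G_{l,s}=1\{R_{l,s}^\dagger R_{l,s}\ge 1/4\},\qquad J_{l,s}=R_{l,s}(R_{l,s}^\dagger R_{l,s})^{-1/2}G_{l,s}.$$
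Thus, $J_{l,s}$ is a partial isometry with initial projector $G_{l,s}$. The protocol runs as follows.

(i) Alice draws $U$, applies it and announces it. Initially $l=q$ and $s$ is empty.

(ii) Bob measures $\{G_{l,s},\mathbb 1-G_{l,s}\}$.

- If he obtains $G_{l,s}$, he signals "stop", applies $J_{l,s}$ and discards $\tilde A\tilde B$. The output is $A_lB_l$, and $L=l$.
- If not, and $l>1$, Alice measures her last remaining qubit and announces the result, which is prepended to $s$. Then $l$ decreases by one and (ii) is repeated.

(iii) If the test also fails at $l=1$, then $L=0$.

### 3.2. Error control

We compare each stage with an ideal one. For fixed $l$, set
$$X_s=V_{l,s}\otimes R_{l,s},\qquad X^0=\sqrt{2^l/d}\;|\Phi_l\rangle\otimes P_l .$$
Both operators map $AB$ to $A_lB_l\tilde A\tilde B$.

**Lemma 3.1.** *If (3.1) holds, then $\mathsf E_U\sum_s(X_s-X^0)^\dagger(X_s-X^0)\le 2^{-\gamma}\mathbb 1$.*

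*Proof.* Appendix A.

Consider the projector $\hat G_l=\sum_sV_{l,s}^\dagger V_{l,s}\otimes G_{l,s}$ on $AB$, and the isometries
$$M_l\,\varphi=\Big(\bigoplus_s(V_{l,s}\otimes J_{l,s})\varphi\Big)\oplus(\mathbb 1-\hat G_l)\varphi,\qquad 
M_l^0\varphi=\Big(\bigoplus_sX^0\varphi\Big)\oplus(\mathbb 1-P_l)\varphi .$$
In each of them the first summand corresponds to stopping and the second to continuing. Here and below, vectors may include a reference system $Z$.

**Lemma 3.2.** *For every vector $\varphi$ that does not depend on $U$,*
$$\big(\mathsf E_U\|(M_l-M_l^0)\varphi\|^2\big)^{1/2}\le 4\cdot2^{-\gamma/2}\|\varphi\|.$$

*Proof.* Appendix A.

For $j>l$, let $s^{(j)}$ consist of the last $q-j$ bits of $s$. Then
$$V_{l,s}V_{j,s'}^\dagger V_{j,s'}=1\{s'=s^{(j)}\}\,V_{l,s}.$$
Consequently, the Kraus operator for stopping at $l$ with outcome $s$ is
$$V_{l,s}\otimes J_{l,s}(\mathbb 1-G_{l+1,s^{(l+1)}})\cdots(\mathbb 1-G_{q,s^{(q)}})
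=(V_{l,s}\otimes J_{l,s})(\mathbb 1-\hat G_{l+1})\cdots(\mathbb 1-\hat G_q).$$
Similarly, the Kraus operators for $L=0$ are $V_{1,s}(\mathbb 1-\hat G_1)\cdots(\mathbb 1-\hat G_q)$, and $\sum_sV_{1,s}^\dagger V_{1,s}=\mathbb 1$. Therefore, we obtain a dilation of the protocol by applying $M_q,\dots,M_1$ in turn, each to the summand that continues.

Let $\varphi$ be a unit input vector on $ABZ$ and let $\Psi$ be the result. Let $\Psi^0$ be the result of applying $M_q^0,\dots,M_1^0$ instead. In this ideal sequence, stage $l$ receives the vector $(P_0+\dots+P_l)\varphi$, *which does not depend on $U$*. We replace the ideal stages by the real ones, one at a time, starting from the last. Since all stages are isometries, Lemma 3.2 and Minkowski's inequality give
$$\big(\mathsf E_U\|\Psi-\Psi^0\|^2\big)^{1/2}\le\delta,\qquad\text{where}\quad\delta=4q\,2^{-\gamma/2}. \tag{3.2}$$

If $U$ is stored coherently in an additional register, (3.2) says that two unit vectors are within distance $\delta$. Their trace distance is then at most $\delta$. The ideal vector has no component on which the test $\Phi_L$ fails, so the real one fails it with probability at most $\delta^2$. This proves the following theorem.

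**Theorem 3.1.** *Suppose that (3.1) holds. For every state $\varrho$ on $ABZ$, the error of the protocol is at most $\delta^2$, and the joint state of $L$, the output and $Z$ is within trace distance $\delta$ of*
$$\sum_{l=0}^q|l\rangle\langle l|\otimes\Phi_l\otimes\operatorname{tr}_{AB}[P_l\varrho].$$

### 3.3. Specification of the parameters

We call $W\ge0$ on $AB$ a *weight* if $\operatorname{tr}_AW\le\mathbb 1_B$. The $B$-marginal of any unit vector has an eigenvalue of at least $1/d$. Applying this to a top eigenvector of $W$ gives $W\le 2^q\mathbb 1$. Given a weight and $\varepsilon\in(0,1]$, we select
$$\gamma=\log(16q^4/\varepsilon),\qquad P_l=1\big\{\lfloor(\log W-\gamma)^+\rfloor=l\big\},\quad 0\le l\le q, \tag{3.3}$$
with $\log0=-\infty$. For $l\ge1$ we have $P_l\le2^{-l-\gamma}W$, so (3.1) holds. Moreover, $\delta=\sqrt\varepsilon/q$.

The yield is the mean of a variable with values in $[0,q]$. Hence it differs from $\sum_l l\operatorname{tr}[P_l\varrho]$ by at most $q\delta\le1$, and we obtain the next result.

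**Theorem 3.2.** *Let $W$ be a weight and select the parameters as in (3.3). Then, for every input $\varrho$,*
$$e(\varrho)\le\varepsilon\qquad\text{and}\qquad Y(\varrho)\ge\operatorname{tr}\big[\varrho\,(\log W-\gamma)^+\big]-2 .$$
*The law of $L$ is within total variation distance $\sqrt\varepsilon$ of the law of $\lfloor(\log W-\gamma)^+\rfloor$ in the state $\varrho$.*

**Remark.** The condition $\operatorname{tr}_AW\le\mathbb 1_B$ is a Kraft inequality for the conditional code length $-\log W$. A poor choice of $W$ reduces the yield, but it never affects the error control.

## 4. Asymptotic analysis

We now apply Theorem 3.2 to $A^nB^n$, after embedding $A^n$ in $q=\lceil n\log d_A\rceil$ qubits. Weights are extended by zero.

### 4.1. A universal weight

Let $\Pi$ be the projector onto the symmetric subspace of $(ABE)^{\otimes n}$, and set
$$g=\operatorname{tr}\Pi\le(n+1)^{d_A^2d_B^2-1}.$$
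Let $\omega$, $\omega_B$ and $\omega_E$ be the marginals of $\Pi/g$ on $A^nB^n$, $B^n$ and $E^n$, respectively. Define
$$W_n=\omega\,(\mathbb 1\otimes\omega_B)^{-1}.$$
This operator does not depend on $\rho$.

**Lemma 4.1.** *$W_n$ is a positive definite weight. For every $\rho$, there are random variables $\xi_B,\xi_E$, defined jointly with $\Lambda_n$, such that $\log W_n$ has in the state $\rho^{\otimes n}$ the law of $\Lambda_n+\xi_B-\xi_E$. Each $\xi\in\{\xi_B,\xi_E\}$ satisfies*
$$\xi\le\log g,\qquad \mathsf P(\xi<-t)\le2^{-t}\quad\text{for all }t\ge0 .$$

*Proof.* Appendix B.

### 4.2. Lower bounds on the yield

We denote by $\mathcal H(n,\varepsilon)$ the protocol of Theorem 3.2 with weight $W_n$, and set
$$c_n=(d_A^2d_B^2-1)\log(n+1)+4\log\lceil n\log d_A\rceil+8 .$$
The following is the main result of this work.

**Theorem 4.1.** *Let $n\ge1$, $\varepsilon\in(0,1]$ and $b=\log(1/\varepsilon)$. Then $\mathcal H(n,\varepsilon)\in\mathcal C(n,\varepsilon)$, and for every state $\rho$,*
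$$Y(\rho^{\otimes n})\ \ge\ \mathsf E(\Lambda_n-b)^+-c_n\ \ge\ nI_c-\log(1/\varepsilon)-c_n . \tag{4.1}$$
*If $I_c\ge0$, there is a constant $C$, depending only on $\rho$, such that*
$$\mathsf P\big(|L-nI_c|>b+Cn^{2/3}\big)\le\sqrt\varepsilon+Cn^{-4}. \tag{4.2}$$

*Proof.* Appendix B.

**Remarks.** 1) For fixed $\varepsilon<1/2$, the loss in (1.1) is of order $\sqrt n$, whereas that in (4.1) is of order $\log n$. Moreover, (4.1) requires no knowledge of $\rho$.

2) Exchanging the roles of the parties gives the same result with $S(\rho_A)-S(\rho)$ in place of $I_c$.

3) Theorem 3.1 includes a reference system. Therefore, measuring the output gives a key of variable length that is within trace distance $\sqrt\varepsilon$ of an ideal key, even against an adversary who prepares the whole input and keeps a purification. On an iid input, its expected length is bounded below by (4.1).

### 4.3. Upper bounds and optimality

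Let $\sigma$ be a separable state whose support contains that of $\rho$. Consider the spectral decompositions
$$\rho=\sum_i r_i|e_i\rangle\langle e_i|,\qquad \sigma=\sum_js_j|f_j\rangle\langle f_j|.$$
As in [20], let $\lambda^\sigma$ take the value $\log(r_i/s_j)$ with probability $r_i|\langle e_i|f_j\rangle|^2$. Its mean is $D(\rho\|\sigma)$. We denote by $\Lambda_n^\sigma$ the sum of $n$ independent copies of $\lambda^\sigma$.

**Theorem 4.2.** *(i) Every protocol satisfies $Y(\rho^{\otimes n})\le nD(\rho\|\sigma)+1$.*

*(ii) Every protocol in $\mathcal C(n,\varepsilon)$ satisfies $Y(\rho^{\otimes n})\le\mathsf E\big(\Lambda^\sigma_n-\log(1/\varepsilon)\big)^++3$.*

*Proof.* Appendix B.

When $\rho$ is maximally correlated, we take $\sigma=\sum_ja_{jj}|jj\rangle\langle jj|$. Each $e_i$ with $r_i>0$ lies in the span of the vectors $|jj\rangle$, and $\rho_B=\sum_ja_{jj}|j\rangle\langle j|$. Hence, on $\psi=\sum_i\sqrt{r_i}\,|e_i\rangle|i\rangle_E$, the outcomes $i$ on $E$ and $j$ on $B$ occur with probability $r_i|\langle e_i|jj\rangle|^2$. Thus, $\lambda^\sigma$ and $\lambda$ have the same law, and $D(\rho\|\sigma)=I_c$.

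**Corollary 4.2.1.** *Let $\rho$ be maximally correlated. For all $n$ and $\varepsilon$,*
$$-c_n\le Y^*(n,\varepsilon)-\mathsf E\big(\Lambda_n-\log(1/\varepsilon)\big)^+\le3,$$
*and $\mathcal H(n,\varepsilon)$ is within $c_n+3$ of the optimum. If $I_c>0$ and $\theta\in(0,1)$, then uniformly over $\log(1/\varepsilon)\le(1-\theta)nI_c$,*
$$Y^*(n,\varepsilon)=nI_c-\log(1/\varepsilon)+O(\log n).$$

*Proof.* The first claim follows from Theorems 4.1 and 4.2(ii). For the second, let $b=\log(1/\varepsilon)$ and apply the inequality $(x-a)^+\le x^2/(4a)$, valid for $a>0$, with $x=nI_c-\Lambda_n$ and $a=nI_c-b$. This gives
$$0\le\mathsf E(\Lambda_n-b)^+-(nI_c-b)=\mathsf E(b-\Lambda_n)^+\le\frac{\operatorname{Var}\lambda}{4\theta I_c}.\qquad\square$$

**Remark.** By Theorem 4.2(i), even a protocol that is designed for one maximally correlated state, and has no error control on other inputs, gains only $O(\log(n/\varepsilon))$ ebits over $\mathcal H(n,\varepsilon)$.

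## 5. A prescribed number of ebits

We now require exactly $k\ge2$ ebits and let the number of copies be random. A *sequential procedure* receives copies of $\rho$ one at a time and applies LOCC in between. Its classical record, which is known to both parties, determines the number $N$ of copies after which it stops. Its error is one minus the fidelity $\operatorname{tr}[\Phi_k\,\cdot\,]$ of its average output. We denote by $N^*(k,\varepsilon)$ the infimum of $\mathsf E[N]$ over the procedures with error at most $\varepsilon$.

### 5.1. Description

Every run of $\mathcal H$ below uses fresh copies, and $L_j$ denotes the outcome of run $j$.

(i) *Pilot.* Run $\mathcal H(n_0,n_0^{-8})$ with $n_0=\lceil\sqrt k\rceil$. Set $\hat I=L_0/n_0$ and $r_1=k-L_0$. If $L_0=0$, go to (iii).

(ii) *Approach.* For $j=1,2,\dots$, continue as long as $r_j>\log k$ and, when $j\ge2$, also $r_j\le r_{j-1}^{19/20}$. Run $\mathcal H(n_j,n_j^{-8})$ with
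$$n_j=\big\lceil(r_j-r_j^{9/10})/\hat I\big\rceil,$$
and set $r_{j+1}=r_j-L_j$.

(iii) *Verification.* Pool the $Q=\sum_jL_j$ pairs obtained so far. Apply to them the protocol of Theorem 3.2, with error $\varepsilon/2$ and weight
$$W=\bigotimes_j\tfrac12\big(2^{L_j}\Phi_{L_j}+2^{-L_j}\mathbb 1\big).$$
Let $L_*$ be its outcome, with $L_*=0$ if $Q=0$.

(iv) *Completion.* If $r=k-L_*>0$, run $\mathcal H(2^i,2^{-i-1}\varepsilon)$ for $i=1,2,\dots$, until one run yields at least $r$ ebits. Keep $r$ of them.

Surplus ebits are discarded. The runs in (i) and (ii) have weak error control, so that the cost $\log(1/\varepsilon)$ is not paid in each of them.

### 5.2. The expected number of copies

**Theorem 5.1.** *The above procedure does not depend on $\rho$. For every $\rho$ with $I_c>0$, there is a constant $C$ such that, for all $k\ge2$ and $\varepsilon\in(0,1)$, its error is at most $\varepsilon$ and*
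$$\mathsf E[N]\le\frac k{I_c}+C\log\frac k\varepsilon .$$

*Proof.* Appendix C.

**Corollary 5.1.1.** *Let $I_c>0$ and fix $\varepsilon\in(0,1)$. As $k\to\infty$,*
$$N^*(k,\varepsilon)\le\frac{(1-\varepsilon)k}{I_c}+O(\log k).$$
*If $\rho$ is maximally correlated, then also $N^*(k,\varepsilon)\ge\big((1-\varepsilon)k-1\big)/I_c$.*

*Proof.* Appendix C.

**Remark.** As in [22], the factor $1-\varepsilon$ comes from giving up at time zero with probability close to $\varepsilon$. The absence of a $\sqrt k$ term does not rely on this device, since Theorem 5.1 allows $\varepsilon$ to vanish polynomially in $k$.

## 6. Examples

We denote by $h$ the binary entropy function.

### 6.1. A dephased pair of qubits

Consider
$$\rho=a|00\rangle\langle00|+(1-a)|11\rangle\langle11|+c\big(|00\rangle\langle11|+|11\rangle\langle00|\big),\qquad c^2\le a(1-a).$$
This state is maximally correlated, with
$$I_c=h(a)-h\Big(\tfrac12+\tfrac12\sqrt{(2a-1)^2+4c^2}\Big).$$
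Twirling it to Bell-diagonal form and then hashing gives the rate $1-h(\tfrac12+c)$. For $a=0.2$ and $c=0.3$, the two rates are approximately $0.335$ and $0.278$. Thus, twirling loses a constant fraction of the entanglement, and by (1.1) any fixed yield with $\varepsilon<1/2$ loses order $\sqrt n$ ebits. The protocol $\mathcal H(n,\varepsilon)$ loses $O(\log n)$, without knowing $a$, $c$ or the local bases.

### 6.2. Quantum communication

Suppose that Alice and Bob are connected by a quantum channel and can communicate classically. Alice sends halves of a fixed pure state, the parties apply Theorem 5.1 to the resulting copies, and Alice teleports her message. If the copies have coherent information $I_c>0$, then $k$ qubits are transmitted with entanglement fidelity at least $1-\varepsilon$, in
$$k/I_c+O(\log(k/\varepsilon))$$
channel uses on average. For the amplitude damping channel with decay probability $\eta<1/2$, which is not a Pauli channel, this applies with $I_c=\max_p\{h((1-\eta)p)-h(\eta p)\}$.

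## 7. Conclusion

We have shown that the hashing rate of every mixed state is achievable with logarithmic loss, when either the yield or the number of copies is allowed to be random. The protocols need no description of the state. For maximally correlated states, the optimal yield is determined within $O(\log n)$ at every error level, and the optimal expected number of copies within $O(\log k)$ at every fixed error level.

For general states the coherent information need not be the optimal rate, and we claim only achievability. We have not determined the optimal coefficient of $\log n$, and that in $c_n$ is not optimized. Finally, Bob's test is not claimed to be computationally efficient. Finding an efficient test with the same loss is an interesting direction.

## Appendix A

**Proof of Lemma 3.1.** Write $m=2^l$, $P=P_l$, $\tau=\mathbb 1_A\otimes\operatorname{tr}_AP$ and $|v_c\rangle=V_{l,s}^\dagger|c\rangle$. Then
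$$X_s=\sqrt d\sum_{c,c'}|c'\rangle_{A_l}|c\rangle_{B_l}\otimes P\big(|v_c\rangle\langle v_{c'}|\otimes\mathbb 1_B\big).$$
Since $\mathsf E_U|v_c\rangle\langle v_{c'}|=1\{c=c'\}\,\mathbb 1/d$, we have $\mathsf E_UX_s=X^0$. Moreover,
$$X_s^\dagger X_s=d\sum_{c,c'}|v_{c'}\rangle\langle v_{c'}|\otimes\langle v_c|P|v_c\rangle ,$$
where $\langle v_c|P|v_c\rangle$ is an operator on $B$.

Let $\mathsf F$ be the swap on $A\otimes A$. By the 2-design property, the mean of $|v_{c'}\rangle\langle v_{c'}|\otimes|v_c\rangle\langle v_c|$ is
$$\frac{\mathbb 1+\mathsf F}{d(d+1)}\quad\text{if }c=c',\qquad\qquad \frac{\mathbb 1-\mathsf F/d}{d^2-1}\quad\text{if }c\ne c'.$$
When the second factor is contracted with $P$, the operator $\mathbb 1$ gives $\tau$ and $\mathsf F$ gives $P$. There are $d/m$ values of $s$, so
$$\begin{aligned}\mathsf E_U\sum_sX_s^\dagger X_s&=\frac{d^2}m\left[\frac{m(\tau+P)}{d(d+1)}+\frac{m(m-1)(\tau-P/d)}{d^2-1}\right]\\&=\frac{d(d-m)}{d^2-1}\,P+\frac{d(dm-1)}{d^2-1}\,\tau\ \le\ P+m\tau ,\end{aligned}$$
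where we used $1\le m\le d$. Subtracting $\sum_s(X^0)^\dagger X^0=P$ leaves at most $m\tau$. By (3.1), $m\tau\le2^{-\gamma}\mathbb 1$. $\square$

**Proof of Lemma 3.2.** We drop the index $l$ and treat the components $P\varphi$ and $(\mathbb 1-P)\varphi$ separately.

Suppose first that $P\varphi=\varphi$, and let $y=X^0\varphi$. The definitions give $R_s^\dagger y=V_s\varphi$. With $H_s=R_sR_s^\dagger$, it follows that
$$X_s\varphi=H_sy,\qquad (V_s\otimes J_s)\varphi=\sqrt{H_s}\,1\{H_s\ge\tfrac14\}\,y,$$
$$\|(V_s\otimes(\mathbb 1-G_s))\varphi\|^2=\langle y,H_s1\{H_s<\tfrac14\}y\rangle .$$
For every $x\ge0$,
$$\big(\sqrt x\,1\{x\ge\tfrac14\}-1\big)^2+x\,1\{x<\tfrac14\}\le3(x-1)^2 .$$
Indeed, for $x\ge1/4$ we have $|\sqrt x-1|\le|x-1|$, and for $x<1/4$ we have $1+x<5/4<3(3/4)^2$. Therefore,
$$\begin{aligned}\|(M-M^0)\varphi\|^2&=\sum_s\Big(\|(V_s\otimes J_s)\varphi-y\|^2+\|(V_s\otimes(\mathbb 1-G_s))\varphi\|^2\Big)\\&\le3\sum_s\|(H_s-\mathbb 1)y\|^2=3\sum_s\|(X_s-X^0)\varphi\|^2 .\end{aligned}$$

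Suppose next that $P\varphi=0$. Then $X^0\varphi=0$. Since $G_s\le4R_s^\dagger R_s$,
$$\|(M-M^0)\varphi\|^2=2\sum_s\|(V_s\otimes G_s)\varphi\|^2\le8\sum_s\|(X_s-X^0)\varphi\|^2 .$$

For general $\varphi$, Lemma 3.1 and Minkowski's inequality bound the quantity of interest by
$$2^{-\gamma/2}\big(\sqrt3\,\|P\varphi\|+\sqrt8\,\|(\mathbb 1-P)\varphi\|\big)\le\sqrt{11}\cdot2^{-\gamma/2}\|\varphi\| .\qquad\square$$

## Appendix B

**Proof of Lemma 4.1.** For a permutation $\pi$ of the $n$ copies, let $\pi_A,\pi_B,\pi_E$ be its actions on $A^n,B^n,E^n$, and let $\kappa(\pi)$ be its number of cycles. We have $\Pi=\frac1{n!}\sum_\pi\pi_A\otimes\pi_B\otimes\pi_E$ and $d_E=d_Ad_B$. Hence
$$\omega=\frac1{g\,n!}\sum_\pi d_E^{\kappa(\pi)}\pi_A\otimes\pi_B,\quad\ \omega_B=\frac1{g\,n!}\sum_\pi(d_Ad_E)^{\kappa(\pi)}\pi_B,\quad\ \omega_E=\frac1{g\,n!}\sum_\pi d_E^{\kappa(\pi)}\pi_E .$$
Since $\kappa$ is a class function, $\omega_B$ commutes with every $\pi_B$, and hence with $\omega$.

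Since $\psi^{\otimes n}$ is a symmetric vector,
$$\rho^{\otimes n}\le g\,\omega,\qquad\rho_B^{\otimes n}\le g\,\omega_B,\qquad\rho_E^{\otimes n}\le g\,\omega_E . \tag{B.1}$$
Taking $\rho$ maximally mixed shows that $\omega$, $\omega_B$ and $\omega_E$ are invertible. Thus, $W_n>0$ and $\operatorname{tr}_{A^n}W_n=\mathbb 1$.

Next, $(\pi_A\otimes\pi_B)\psi^{\otimes n}=\pi_E^{-1}\psi^{\otimes n}$ and $\kappa(\pi^{-1})=\kappa(\pi)$. Therefore, $\omega\,\psi^{\otimes n}=\omega_E\,\psi^{\otimes n}$. The operators $\omega,\omega_B,\omega_E$ commute, so the pairs $(\omega,\omega_B)$ and $(\omega_E,\omega_B)$ have the same joint law in $\psi^{\otimes n}$.

The four observables $\omega_B,\rho_B^{\otimes n},\omega_E,\rho_E^{\otimes n}$ also commute, because tensor powers commute with permutations. We measure them jointly on $\psi^{\otimes n}$ and set
$$\Lambda_n=\log\rho_E^{\otimes n}-\log\rho_B^{\otimes n},\qquad \xi_B=\log\rho_B^{\otimes n}-\log\omega_B,\qquad\xi_E=\log\rho_E^{\otimes n}-\log\omega_E .$$
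Then $\log\omega_E-\log\omega_B=\Lambda_n+\xi_B-\xi_E$. By (B.1), $\xi_B,\xi_E\le\log g$. Finally, $\mathsf E\,2^{-\xi_B}\le\operatorname{tr}\omega_B=1$, and likewise for $\xi_E$. Markov's inequality gives the tail bound. $\square$

**Proof of Theorem 4.1.** The error control follows from Theorem 3.2. By Lemma 4.1,
$$\mathsf E(\xi_E-\xi_B)^+\le\log g+\int_0^\infty2^{-t}\,dt\le\log g+2 .$$
Since $\gamma=b+4\log q+4$, Theorem 3.2 gives
$$Y(\rho^{\otimes n})\ge\mathsf E(\Lambda_n+\xi_B-\xi_E-\gamma)^+-2\ge\mathsf E(\Lambda_n-b)^+-\log g-4\log q-8 .$$
This is the first inequality in (4.1). The second follows from $x^+\ge x$.

For (4.2), let $L^0=\lfloor(\Lambda_n+\xi_B-\xi_E-\gamma)^+\rfloor$. When $I_c\ge0$,
$$|L^0-nI_c|\le|\Lambda_n-nI_c|+|\xi_B-\xi_E|+\gamma+1 .$$
By Hoeffding's inequality and Lemma 4.1, outside an event of probability at most $Cn^{-4}$, the first two terms are at most $n^{2/3}$ and $\log g+n^{2/3}$, respectively. It remains to recall that the laws of $L$ and $L^0$ are within total variation distance $\sqrt\varepsilon$. $\square$

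**Proof of Theorem 4.2.** After the protocol, measure $\{\Phi_L,\mathbb 1-\Phi_L\}$. Set $K=L$ if the test is passed and $K=0$ otherwise. Let $p$ and $p'$ be the laws of $K$ on the inputs $\rho^{\otimes n}$ and $\sigma^{\otimes n}$. Then $Y(\rho^{\otimes n})=\mathsf E_pK$, and $p$ is absolutely continuous with respect to $p'$.

On the input $\sigma^{\otimes n}$, the output given $L=l$ is separable. It therefore passes the test with probability at most $2^{-l}$. Writing $\mathsf P'$ for probabilities on this input, we obtain
$$\sum_{l\ge1}2^lp'(l)\le\mathsf P'(L\ge1)\le2\,e(\sigma^{\otimes n}). \tag{B.2}$$

(i) By (B.2), $\mathsf E_{p'}2^K\le2$. Jensen's inequality and data processing then give
$$\mathsf E_pK\le D(p\|p')+1\le nD(\rho\|\sigma)+1 .$$

(ii) Whenever $p(K)>0$,
$$K\le\log\Big(1+\varepsilon\frac{p(K)}{p'(K)}\Big)+\log\Big(1+1\{K\ge1\}\frac{2^Kp'(K)}{\varepsilon\,p(K)}\Big).$$
By Jensen's inequality and (B.2), the mean of the second term under $p$ is at most $\log3<2$. The mean of the first term is $\sum_lp'(l)f\big(p(l)/p'(l)\big)$, where $f(x)=x\log(1+\varepsilon x)$. This function is operator convex on $[0,\infty)$, because
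$$x\ln(1+\varepsilon x)=\int_0^\varepsilon\frac{x^2}{1+tx}\,dt,\qquad\frac{x^2}{1+tx}=\frac xt-\frac1{t^2}+\frac1{t^2(1+tx)} .$$

We use the following theorem of Petz [21] (see also [14]). If $f$ is operator convex on $[0,\infty)$ and the support of $\sigma$ contains that of $\rho$, then
$$\sum_{i,j:\,s_j>0}s_j\,f(r_i/s_j)\,|\langle e_i|f_j\rangle|^2$$
does not increase when the same quantum channel is applied to $\rho$ and $\sigma$. We apply it to $\rho^{\otimes n}$, $\sigma^{\otimes n}$ and the measurement of $K$. The mean of the first term is then at most
$$\mathsf E\log\big(1+\varepsilon\,2^{\Lambda_n^\sigma}\big)\le\mathsf E\big(\Lambda_n^\sigma-\log(1/\varepsilon)\big)^++1 .\qquad\square$$

## Appendix C

**Proof of Theorem 5.1.** Throughout, $C$ denotes a constant that depends only on $\rho$ and may change from line to line.

*Error.* The operator in step (iii) is a weight, since the partial trace of each of its factors is the identity. The output consists of ebits from step (iii) and from one run in step (iv). By the union bound, the error is at most
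$$\varepsilon/2+\sum_{i\ge1}2^{-i-1}\varepsilon=\varepsilon .$$

*Deterministic bounds.* Let $T$ be the number of runs in step (ii), and $N'=\sum_{j=0}^Tn_j$. Each of these runs has $r_j\ge2$, and the continuation rule gives
$$T\le\sum_{j=1}^T\log r_j\le20\log k . \tag{C.1}$$
Moreover, $\hat I\ge1/n_0$ in step (ii), so $n_j\le kn_0$. Hence $N',Q\le Ck^2$.

*Steps (i) and (ii).* We claim that
$$\mathsf E|k-Q|\le C\log k\qquad\text{and}\qquad I_c\,\mathsf E[N']\le k+C\log k . \tag{C.2}$$
By the deterministic bounds, we may assume that $k$ exceeds a constant depending on $\rho$.

Call run $j$ *typical* if $|L_j-n_jI_c|\le Cn_j^{2/3}$. By (4.2), given the past, a run is atypical with probability at most $Cn_j^{-4}$. In particular, the pilot is atypical with probability at most $Ck^{-2}$, so this event contributes at most $C$ to the expectations in (C.2).

Suppose that the pilot is typical. Then $|\hat I-I_c|\le Ck^{-1/6}$ and $r_1>\log k$. For $1\le j\le T$ we have $r_j/C\le n_j\le Cr_j$. Also $r_jk^{-1/6}\le r_j^{5/6}$, because $r_j\le k$. Hence, if run $j$ is typical,
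$$\big|r_{j+1}-r_j^{9/10}\big|\le Cr_j^{5/6},\qquad\text{and so}\qquad 0<r_{j+1}\le r_j^{19/20}.$$
Consequently, if all runs are typical, step (ii) ends with $0<k-Q\le\log k$.

If $j\ge1$ is the first atypical run, then $|k-Q|=|r_{T+1}|\le Cr_j$. This is because the $r_i$ are non-increasing and $L_T\le Cn_T\le Cr_j$. Given the past, run $j$ is atypical with probability at most $Cr_j^{-4}$. Summing over the at most $20\log k$ runs proves the first bound in (C.2).

By (4.1), the conditional mean of $L_j$ given the past is at least $n_jI_c-C\log(n_j+1)$. Therefore,
$$I_c\,\mathsf E[N']\le\mathsf E[Q]+C\,\mathsf E\sum_{j=0}^T\log(n_j+1).$$
When the pilot is typical, the last sum is at most $C\log k$ by (C.1). Otherwise it is at most $Ck^2$. This proves the second bound in (C.2).

*Step (iii).* Let $u_j$ be the infidelity of the output of run $j$, conditional on the outcomes $L_0,\dots,L_T$. The logarithm of the $j$th factor of $W$ is at least
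$$(L_j-1)\mathbb 1-2L_j(\mathbb 1-\Phi_{L_j}).$$
Given the past, $L_ju_j$ has mean at most $Cn_j\cdot n_j^{-8}\le C$. Since $Q\le Ck^2$, the value of $\gamma$ in this step is at most $C\log(k/\varepsilon)$. Thus, Theorem 3.2 gives
$$\mathsf E[Q-L_*]\le\mathsf E\sum_{j=0}^T(1+2L_ju_j)+C\log(k/\varepsilon)\le C\log(k/\varepsilon).$$
Since $L_*\le Q$, we conclude from (C.2) that
$$\mathsf E(k-L_*)^+\le\mathsf E|k-Q|+\mathsf E[Q-L_*]\le C\log(k/\varepsilon). \tag{C.3}$$

*Step (iv).* Condition on $r>0$. By (4.2), there is an $i_0$ with $2^{i_0}\le C(r+\log(1/\varepsilon))$ such that each run $i\ge i_0$ yields at least $r$ ebits with probability at least $3/4$. The expected number of copies in this step is then at most
$$\sum_{i\le i_0}2^i+\sum_{i>i_0}2^i\,4^{-(i-i_0)}\le3\cdot2^{i_0}.$$
Combining this with (C.2) and (C.3) completes the proof. $\square$

**Proof of Corollary 5.1.1.** For the upper bound, let $k>1/\varepsilon$. With probability $\varepsilon-1/k$, stop at once with a product state. Otherwise, apply Theorem 5.1 with error $1/k$. The total error is at most $\varepsilon$, and
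$$\mathsf E[N]\le(1-\varepsilon+1/k)\big(k/I_c+O(\log k)\big).$$

For the lower bound, let $\sigma$ be the separable state of Subsection 4.3 with $D(\rho\|\sigma)=I_c$. Consider a procedure with error at most $\varepsilon$ and $\mathsf E[N]<\infty$. Let $\chi_t$ and $\chi_t'$ be the states of both laboratories, including the classical record, after $t$ steps with copies of $\rho$ and of $\sigma$, respectively. Step $t$ adds a copy on the branches that have not stopped, and then applies a channel. Therefore,
$$D(\chi_t\|\chi_t')\le D(\chi_{t-1}\|\chi'_{t-1})+\mathsf P(N\ge t)\,I_c ,$$
and so $D(\chi_t\|\chi'_t)\le I_c\,\mathsf E[N]$ for every $t$.

Now output a product state on the branches that have not stopped by time $t$, and apply the test $\Phi_k$. Let $F_t$ be the probability of passing it under $\rho$. Under $\sigma$ this probability is at most $2^{-k}$, so data processing gives
$$I_c\,\mathsf E[N]\ge kF_t-1 .$$
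Since $\liminf_tF_t\ge1-\varepsilon$, the claim follows. $\square$
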